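\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\Gr}{\op{Gr}}
\newcommand{\CHW}{\widetilde{\op{CH}}{}}
\newcommand{\KMW}{\mathbf{K}^{\op{MW}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
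\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}

\begin{document}

\title[Chow--Witt rings of Grassmann bundles]{Chow--Witt rings and SL-oriented cohomology of Grassmann bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Wendt's computation of the Chow--Witt rings of Grassmannians to Grassmann bundles over an arbitrary base, with coefficients in any commutative $\MSL$-algebra. Neither $2$ nor $\eta$ is inverted. In even relative dimension we give generators and relations over the cohomology of the base. In odd relative dimension the ring is expressed through that of the projective bundle, and we show that the cohomology of the base does not determine it. We also decompose the twisted $\MSL$-motive of every partial flag bundle, with no condition on characteristic classes. As a special case, we obtain the total Chow--Witt ring of $X\times\BGL_n$ for every smooth scheme $X$ over any field.
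\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{wendt}, Wendt determined the total Chow--Witt rings of $\BGL_n$ and of the finite Grassmannians over a perfect field of characteristic $\neq 2$. His proof uses that the Chow groups have no $2$-torsion and that the $\mathbf W$-cohomology is free. Both properties can fail for a Grassmann bundle, since they can fail for its base. The present paper computes the rings in this relative situation. The method applies to every commutative algebra $A$ over the special linear cobordism spectrum $\MSL$. Besides Chow--Witt groups, this covers $\mathbf I$-cohomology, hermitian K-theory (cf.~\cite{hjny}) and $\MSL$ itself.

The role of Chow theory is taken over by the cone $B=A/\eta$ of the Hopf element. It comes with an exact sequence
\begin{equation}\label{eq:baer}
A^{r+1,s+1}\xrightarrow{\eta}A^{r,s}\xrightarrow{\rho}B^{r,s}\xrightarrow{\partial}A^{r+2,s+1}\xrightarrow{\eta}A^{r+1,s},
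\end{equation}
and we put $d=\rho\circ\partial$. For $\mathbf I$-cohomology, this is the B\"ar sequence, and $d=\op{Sq}^2$ on mod 2 Chow groups. All schemes in this paper are quasi-compact and quasi-separated.

\subsection{Cohomology rings of Grassmann bundles}
Let $\sE$ be a vector bundle of rank $n$ on a scheme $X$, let $0<k<n$, and let $Y=\Gr(k,\sE)$. We write $c_j$, $p_j$, $e$ for the Chern, Pontryagin and Euler classes of the tautological subbundle $\sS$, and $c_j^\perp$, $p_j^\perp$, $e^\perp$ for those of the quotient bundle $\sQ$. Pontryagin classes are indexed as in \cite{wendt}, so $p_j$ has bidegree $(4j,2j)$.

\begin{theorem}\label{thm:ring}
Let $X$ be any scheme and $A$ a commutative $\MSL$-algebra over $X$.
\begin{enumerate}
\item $B$ is an oriented homotopy commutative ring spectrum and $\rho$ is multiplicative. In particular,
\[
B^{*,*}(Y)=B^{*,*}(X)[c_1,\dots,c_k,c_1^\perp,\dots,c^\perp_{n-k}]/(c\cdot c^\perp=c(\sE)).
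\]
There are a universal constant $\gamma\in B^{-2,-1}$ and universal power series $\psi,\varphi$ such that
\[
d(yy')=y\,dy'+dy\,y'-\gamma\,dy\,dy',\quad dx_i=\psi(x_i),\quad \rho(p(\sV))=\prod\nolimits_i(1+\varphi(x_i))
\]
for the Chern roots $x_i$ of any vector bundle $\sV$.
\item If $k(n-k)$ is even, then $A^{*,*}(Y)$ is the graded-commutative $A^{*,*}(X)$-algebra generated by $p_1,\dots,p_k,p_1^\perp,\dots,p_{n-k}^\perp$ and symbols $\partial(y)$ for homogeneous $y\in B^{*,*}(Y)$, modulo the following relations:
\begin{enumerate}
\item $\partial(y)$ is additive in $y$, and for $y\in B^{*,*}(X)$ it is the class $\partial y\in A^{*,*}(X)$.
\item $\alpha\cdot\partial(y)=\partial(\rho(\alpha)y)$ whenever $\alpha$ is a generator or lies in $A^{*,*}(X)$. Here $\rho(\partial(y'))=dy'$.
\item $p_{2j+1}=\partial(w_j(\sS))$ and $p^\perp_{2j+1}=\partial(w_j(\sQ))$, where the $w_j$ are universal power series in the Chern classes.
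\item $p\cdot p^\perp=p(\sE)$.
\end{enumerate}
\item If $k(n-k)$ is even, then $A^{*,*}(Y,\det\sS)$ is generated by the classes $\partial(y)$ and an explicit list of monomials in Pontryagin and Euler classes, with coefficients from $X$. The list is given in Proposition~\ref{prop:bases}, and all relations are given in Proposition~\ref{prop:normal}.
\item If $k(n-k)$ is odd, then $Y'=\PP(\sS)$ is a Grassmann bundle of even relative dimension over $\PP(\sE)$, and there is a ring isomorphism
\[
A^{*,*}(Y)\cong A^{*,*}(Y')\times_{B^{*,*}(Y')}B^{*,*}(Y).
\]
\end{enumerate}
\end{theorem}

The parity condition in (2) is optimal. Whenever $k(n-k)$ is odd, the rings $A^{*,*}(X)$ and $B^{*,*}(X)$, the maps $\rho$ and $\partial$ and the characteristic classes of $\sE$ do not in general determine the ring $A^{*,*}(Y)$, cf.~Proposition~\ref{prop:counter}.

\subsection{Chow--Witt rings}
For Chow--Witt groups, the universal series can be written down. If $X$ is smooth over a field and $A=\KMW_*$, then
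\[
A^{2q,q}(X)=\CHW^q(X),\qquad B^q(X):=B^{2q,q}(X)\cong\CHW^{q+1}(X\times\PP^1,\sO(1)).
\]
Thus $B^\bullet(X)$ is a commutative ring. For a point it is $\Z[\gamma]/(\gamma^2)$.

\begin{theorem}\label{thm:chw}
Let $F$ be any field and $X$ any smooth $F$-scheme.
\begin{enumerate}
\item Theorem~\ref{thm:ring} holds for the rings $\CHW^\bullet$ and $B^\bullet$, with $\psi(x)=-\varphi(x)=x^2-\gamma x^3$ and
\[
w_j=\sum_{|J|=2j+1}\Bigl(j\gamma\prod_{l\in J}\psi(x_l)-\sum_{i\in J}x_i\prod_{l\in J\setminus\{i\}}\psi(x_l)\Bigr).
\]
\item Let $B_n=B^\bullet(X)[c_1,\dots,c_n,\theta]/(\theta^2=1-\gamma c_1)$, where $\theta$ has degree $(0,1)\in\Z\oplus\Z/2\Z$ and $d\theta=-(c_1+\gamma c_2)\theta$. The total Chow--Witt ring
\[
\CHW^\bullet(X\times\BGL_n,\sO)\oplus\CHW^\bullet(X\times\BGL_n,\det\sS)
\]
is the $\CHW^\bullet(X)$-algebra generated by the $p_{2i}$ with $0<2i<n$, the Euler class $e$ if $n$ is even, and symbols $\partial(y)$ for $y\in B_n$. Besides graded commutativity, the only relations are (a) and (b) above, with $\rho(e)=c_n\theta$.
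\end{enumerate}
\end{theorem}

For $X=\op{Spec}F$ with $F$ perfect of characteristic $\neq2$, part (2) describes the ring of \cite[Theorem 1.1]{wendt}. The four families of product formulas given there are replaced by the projection formula (b). In general, $\op{CH}^\bullet(X)$ may have torsion and $F$ may have characteristic $2$.

\subsection{Decomposition of flag bundles}
The ring computations rest on a splitting of $\MSL$-modules, which we prove for all flag bundles. Write $\one=\MSL$, $C=\MSL/\eta$ and $M(i)=\Sigma^{2i,i}M$. Let $M\{\sL\}$ be the twist of $M$ by a line bundle, and let $h(Y,\sL)$ be the $\MSL$-module over $X$ which computes the $\sL$-twisted cohomology of $Y$, cf.~Section~\ref{sec:recall}. For $u=\sum u_it^i\in\mathbb N[t]$ put $u\cdot M=\bigoplus_iM(-i)^{\oplus u_i}$. For $\kappa\in\MSL^{2i,i}(X,\sL)$ put
\[
K(\kappa)=\op{cone}\bigl(\eta\kappa\colon\Sigma^{1,1}\one\{\sL\}(-i)\to\one\bigr).
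\]

Let $Y$ be the bundle of flags in $\sE$ whose subquotients $\sD_1,\dots,\sD_m$ have ranks $n_1,\dots,n_m>0$. Let $O$ be the set of $i$ with $n_i$ odd. Put $q_i=\lfloor n_i/2\rfloor$ and $q=\sum q_i$, and let $g=\binom{q}{q_1,\dots,q_m}_{t^4}$ be the Gaussian multinomial coefficient. For $I\subseteq\{1,\dots,m\}$ put $n_I=\sum_{i\in I}n_i$ and $\sL_I=\bigotimes_{i\in I}\det\sD_i$. For connected $X$, these are all the twists, up to squares and line bundles from $X$.

\begin{theorem}\label{thm:flag}
For every scheme $X$ and every $\sE$ there is an equivalence
\[
h(Y,\sL_I)\simeq K_I\oplus\nu\cdot C^\vee
\]
of $\MSL$-modules over $X$, where $K_I$ is as follows.
\begin{enumerate}
\item If $O=\emptyset$, then $K_I=g_I\cdot\one\oplus g_{I^c}\cdot\one\{\det\sE\}$ with $g_I=t^{n_I}\frac{1-t^{2(n-n_I)}}{1-t^{2n}}\,g$.
\item If $O\neq\emptyset$ and $O\cap I=\emptyset$, then $K_I=t^{n_I}g\cdot\bigotimes_\kappa K(\kappa)$. Here $\kappa$ runs through the $p_{2j}(\sE)$ with $q<j<n/2$, together with $e(\sE)$ if $n$ is even.
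\item If $\emptyset\neq O\subseteq I$, then $K_I=K_{I^c}\{\det\sE\}$.
\item In all other cases $K_I=0$.
\end{enumerate}
The polynomial $\nu$ is given by $(1+t)\nu=\binom{n}{n_1,\dots,n_m}_t-P_I$. To obtain $P_I$ from $K_I$, omit the twists and replace $\one$ by $1$ and $K(\kappa)$ by $1+t^{i-1}$, for $\kappa$ of bidegree $(2i,i)$.
\end{theorem}

The closest earlier result is due to Yang \cite{yang}. Over an infinite perfect field of characteristic $\neq2$, he decomposed the Milnor--Witt motives of Grassmann bundles into Thom spaces and cones of $\eta$. For $k(n-k)$ odd and twists from the base, he assumes $e(\sE)=0$. For complete flag bundles and such twists, he assumes that the Pontryagin and Euler classes vanish in $\mathbf W$-cohomology. Hudson, Matszangosz and Wendt \cite{hmw} computed the $\mathbf W$-cohomology rings of partial flag varieties over a field, with consequences for the Chow--Witt rings, and proved a Leray--Hirsch theorem in $\mathbf W$-cohomology for $|O|\leq1$. Projective bundles were treated by Fasel \cite{fasel} for $\mathbf I$-cohomology and in \cite{ksw,huangxie} for hermitian K-theory; the last paper also covers Grassmannians. For theories in which $\eta$ is invertible, see \cite{ana15,haution}.

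Our main tool is a splitting criterion, Proposition~\ref{prop:split}. It turns a morphism which becomes an equivalence after inverting $\eta$ into an integral decomposition. It uses a ring structure on $C$ modelled on that of $c_1$-spherical bordism, cf.~\cite{connerfloyd,stong,chernykhpanov}. The motivic spectrum $C$ was studied in \cite{zolotarev,nrz}, and Zolotarev already notes that it splits off $\MGL$ over some bases.

\emph{Structure of the paper:} Section~\ref{sec:recall} fixes notation and lists the results we use. The ring structure on $C$ and the splitting criterion are established in Section~\ref{sec:cone}. Theorems~\ref{thm:flag}, \ref{thm:ring} and \ref{thm:chw} are then proved in Sections~\ref{sec:flag}, \ref{sec:ring} and \ref{sec:chw}, respectively.

\section{Recollection on SL-oriented cohomology}\label{sec:recall}

\subsection{Modules and twisted coefficients}
The map $\MSL\to\MGL$ is a morphism of $E_\infty$-ring spectra, compatible with base change \cite[\S16]{norms}. Let $\cD(X)$ be the category of $\MSL$-modules in $\op{SH}(X)$, with unit $\one$. For a line bundle $\sL$ put $M\{\sL\}=\Sigma^{\sL}M(-1)$. For $f\colon Y\to X$ smooth and $A\in\cD(X)$ put
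\[
h(Y,\sL)=h(Y/X,\sL)=f_*(\one\{\sL\}),\qquad A^{r,s}(Y,\sL)=[\one,\Sigma^{r,s}f^*A\{\sL\}].
\]
We use the six functors \cite{cd} freely. If $f$ is also proper, then $h(Y,\sL)$ is dualizable and commutes with base change, and $A^{r,s}(Y,\sL)=[\one,\Sigma^{r,s}A\otimes h(Y,\sL)]$.

The Thom isomorphisms for $\op{SL}$-bundles, combined with $\Sigma^{\sL}\simeq\Sigma^{\sL^\vee}$, give equivalences
\[
\Sigma^{\sV}\one\simeq\one\{\det\sV\}(\op{rk}\sV),\quad \one\{\sL\otimes\sL'\}\simeq\one\{\sL\}\otimes\one\{\sL'\},\quad\one\{\sL^2\}\simeq\one,
\]
cf.~\cite[\S4]{ana20}. Two identifications of the same twists differ by a unit of $\MSL^{0,0}$. We write $\doteq$ for equality up to such a unit. A smooth closed subscheme $Z\subseteq Y$ with normal bundle $\mathscr N$ of rank $r$ yields a localization triangle
\[
h(Z,\sL\otimes\det\mathscr N)(-r)\to h(Y,\sL)\to h(Y\setminus Z,\sL).
\]
A morphism is an \emph{$\eta$-equivalence} if it becomes an equivalence after inverting $\eta$. This property is Zariski local and is preserved by pushforward.

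We will need the following facts.
\begin{enumerate}
\item[(F1)] If $X$ is noetherian of finite dimension, the pullbacks to its residue fields are jointly conservative on $\op{SH}(X)$ \cite[Proposition B.3]{norms}.
\item[(F2)] For a field $F$, $\MGL^{2i,i}(F)$ is $\Z$ for $i=0$ and zero for $i>0$ \cite[\S3]{hoyois}.
\item[(F3)] Over a perfect field, $\MSL$ is connective with zeroth homotopy module $\KMW_*$, cf.~\cite{morel} and \cite[Example 16.35]{norms}. Hence every commutative algebra in homotopy modules is a commutative $\MSL$-algebra.
\item[(F4)] Over $\Z$, the $\MSL$-linear extension $\MSL\wedge\Sigma^{-2,-1}\Sigma^\infty\PP^\infty\to\MGL$ of the orientation class is an equivalence \cite[Theorem 1.1]{nandy}.
\end{enumerate}

\subsection{Characteristic classes}
Let $\sV$ have rank $r$. Its Euler class $e(\sV)\in\MSL^{2r,r}(Y,\det\sV)$ is the map $\one\to\Sigma^{\sV}\one$ given by the zero section. It is multiplicative in exact sequences. The scheme of pairs $(v,\lambda)$ with $\lambda(v)=1$ is an affine bundle over both $\sV\setminus0$ and $\sV^\vee\setminus0$, so $e(\sV^\vee)\doteq e(\sV)$.

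Symplectic bundles have Borel classes $b_j$, with a splitting principle and a Whitney formula \cite{paninwalter,deglisefasel}. We choose signs so that $b_1$ is the Euler class in rank two, and put $p_j(\sV)=b_j(\sV\oplus\sV^\vee)$. The total class $p(\sV)$ is multiplicative in exact sequences, $p(\sO)=1$, and $p_r(\sV)=e(\sV\oplus\sV^\vee)\doteq e(\sV)^2$.

The following lemma uses a scaling argument of Levine and Ananyevskiy, cf.~\cite[\S\S6--7]{ana20}.

\begin{lemma}\label{lem:p1}
For every vector bundle $\sV$ on $Y$, we have $\eta\,p_1(\sV)=0$.
\end{lemma}

\begin{proof}
Let $t$ be the coordinate on $Y\times\mathbb G_m$. Rescaling the form of a rank two symplectic bundle by $t$ multiplies its Thom class by $\langle t\rangle^{\pm1}$. To see this, add a trivial line bundle and move the factor $t$ to it. By the splitting principle, the same rule holds for $b_1$ in any rank. The automorphism $\op{diag}(t,1)$ of $\sV\oplus\sV^\vee$ identifies the form with its rescaling, so $(\langle t\rangle-1)p_1(\sV)=0$. Up to a unit, the component of this class in the summand $\MSL^{3,1}(Y)$ of $\MSL^{4,2}(Y\times\mathbb G_m)$ is $\eta\,p_1(\sV)$.
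\end{proof}

\section{The cone of the Hopf element}\label{sec:cone}

We use the model $C=\MSL\wedge\Sigma^{-2,-1}\Sigma^\infty\PP^2$. The inclusion $\PP^1\subset\PP^2$ gives the triangle
\[
\Sigma^{1,1}\one\xrightarrow{\eta}\one\xrightarrow{\rho}C\xrightarrow{\partial}\one(1),
\]
and tensoring with $A$ gives \eqref{eq:baer} with $B=A\otimes C$. By (F4), the inclusion $\PP^2\subset\PP^\infty$ gives a morphism $\iota\colon C\to\MGL$ such that $\iota\rho$ is the unit. Let $\mu$ be the multiplication of $\MGL$.

\subsection{The ring structure}
The constructions in this subsection are made over $\Z$ and then pulled back.

\begin{lemma}\label{lem:retract}
The morphism $\iota$ has a retraction $\pi$ in $\cD(X)$, and $C^\vee\simeq C(-1)$.
\end{lemma}

\begin{proof}
The classes $p_1(\sO(1))$ on the $\PP^N$ come from a reduced class on $\PP^\infty$. By (F4), this is a morphism $\partial'\colon\MGL\to\one(1)$. On $\PP^2$ we have $p_1(\sO(1))\doteq e(\sO(1)^{\oplus2})$, and $\sO(1)^{\oplus 2}$ has a section vanishing transversally at one point. So the class is the pullback of a unit along $\PP^2\to\PP^2/\PP^1$. After rescaling $\partial'$, we have $\partial'\iota=\partial$.

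The pairing $\partial'\mu(1\otimes\iota)\colon\MGL\otimes C\to\one(1)$ has an adjoint $\lambda\colon\MGL\to C^\vee(1)$. Inserting the unit in either variable shows $\lambda\iota\rho=\partial^\vee$ and $\rho^\vee\lambda\iota=\partial$. Now apply $[M,-]$, for any $M$, to the triangles
\[
\one\xrightarrow{\rho}C\xrightarrow{\partial}\one(1)\qquad\text{and}\qquad\one\xrightarrow{\partial^\vee}C^\vee(1)\xrightarrow{\rho^\vee}\one(1).
\]
Both connecting maps are $\eta$ up to a unit. Hence $[M,C]$ and $[M,C^\vee(1)]$ are extensions of the same kernel of $\eta$ by the same cokernel, and $\lambda\iota$ induces the identity on both. So $\lambda\iota$ is an equivalence, and we put $\pi=(\lambda\iota)^{-1}\lambda$.
\end{proof}

We write morphisms out of $C^{\otimes s}$ as multilinear expressions in $y_1,\dots,y_s$.

\begin{proposition}\label{prop:ringC}
The product $\pi\mu(\iota\otimes\iota)$ makes $C$ a commutative monoid with unit $\rho$ in the homotopy category of $\cD(X)$. The underlying ring spectrum is oriented. There is $\gamma\in C^{-2,-1}(\Z)$ such that $d=\rho\partial$ satisfies
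\begin{equation}\label{eq:leibniz}
d(y_1y_2)=y_1\,dy_2+dy_1\,y_2-\gamma\,dy_1\,dy_2,\qquad d\gamma=2.
\end{equation}
\end{proposition}

\begin{proof}
The product is unital and commutative because $\mu$ is. We claim that a morphism $C^{\otimes s}\to C(j)$ which vanishes whenever one variable is $1$ has the form $w\,\partial y_1\cdots\partial y_s$ for a unique constant $w$. By Lemma~\ref{lem:retract} we may replace the target by $\MGL(j)$. The morphisms $\iota$ and $\partial$ induce $\MGL\otimes C\simeq\MGL\oplus\MGL(1)$. So every morphism is uniquely of the form
\[
\sum_{J\subseteq\{1,\dots,s\}}w_J\prod_{i\in J}\partial y_i\prod_{i\notin J}\iota y_i.
\]
It vanishes for $y_i=1$ exactly when $w_J=0$ for all $J\not\ni i$, which proves the claim. Such a morphism is symmetric in its variables, since the symmetry $\langle-1\rangle$ of $\one(1)\otimes\one(1)$ is $1$ in $\MGL$.

The claim applies to the associator $\alpha=(y_1y_2)y_3-y_1(y_2y_3)$. By commutativity, exchanging $y_1$ and $y_3$ changes the sign of $\alpha$, and the sum of its cyclic permutations is zero. Thus $2\alpha=3\alpha=0$, and the product is associative. The image under $\pi$ of the orientation of $\MGL$ is an orientation of $C$.

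The claim also applies to $y_1\,dy_2+dy_1\,y_2-d(y_1y_2)$, which defines $\gamma$. Apply $d$ to the resulting identity. Since $d$ is $\MSL$-linear and $d^2=0$, we get $(2-d\gamma)\,\partial y_1\partial y_2=0$. Uniqueness gives $d\gamma=2$.
\end{proof}

It follows that $\eta$ acts as zero on $C$, and therefore kills every morphism which factors through $C$. As $C$ is oriented, it has Chern classes and Thom isomorphisms, and satisfies the projective bundle formula \cite[\S2]{deglise}. The usual formulas for Grassmann and flag bundles follow. The same holds for $B=A\otimes C$.

\subsection{A splitting criterion}
In this subsection, $X$ is connected and of finite type over $\Z$. Put $R=\bigoplus_iC^{2i,i}(X)$ and $H(M)=\bigoplus_i[\one,C\otimes M(i)]$. This is a graded $R$-module with an operator $d$ of degree one satisfying \eqref{eq:leibniz}. In particular,
\begin{equation}\label{eq:two}
d(\gamma y)=2y-\gamma\,dy\qquad\text{for }y\in H(M).
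\end{equation}

\begin{definition}
A dualizable object $M\in\cD(X)$ is \emph{$C$-free} if
\begin{enumerate}
\item finitely many homogeneous elements of $H(M)$ induce an equivalence $\bigoplus_sC(-i_s)\to C\otimes M$, and
\item its geometric fibres lie in the thick subcategory generated by the $\one(i)$.
\end{enumerate}
It has \emph{Tate fibres} if its geometric fibres are finite sums of objects $\one(i)$. An object is \emph{negligible} if it is a finite sum of objects $C(i)$.
\end{definition}

Consider the symmetric monoidal category with the objects of $\cD(X)$ and morphism groups $[M,C\otimes M']$. Condition (1) says that $M$ is isomorphic in this category to a finite sum of objects $\one(i)$. Hence $C$-free objects are closed under sums, tensor products and duals, and for such objects $H(M^\vee\otimes M')=\op{Hom}_R(H(M),H(M'))$. The tensor product of a $C$-free and a negligible object is negligible. If $Y$ is a flag bundle, then $h(Y,\sL)$ is $C$-free, by the flag bundle formula and the Schubert cells.

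By duality, an element $y\in H^i(M)$ is the same as a morphism $C^\vee(-i)\to M$. This morphism sends the coevaluation $\omega\in H^0(C^\vee)$ to $y$, and $d\omega$ to $dy$. In the triangle $\one(-1)\to C^\vee\to\one$, the class $\omega$ maps to $1$ and $d\omega$ is the image of $1$. So $C^\vee$ is $C$-free with basis $\omega,d\omega$.

By (F2) and Lemma~\ref{lem:retract}, restricting to a residue field and projecting to degree zero defines a ring homomorphism $\varepsilon\colon R\to\Z$. It does not depend on the point, because in degree zero it is the rank of the image under $C\to\MGL\to\mathrm{KGL}$. For $C$-free $M$ put $\Lambda(M)=H(M)\otimes_{R}\Z$, a graded lattice.

\begin{lemma}\label{lem:detect}
An $\eta$-equivalence between $C$-free objects which is bijective on $\Lambda$ is an equivalence.
\end{lemma}

\begin{proof}
The map induced on $H$ has a determinant $u\in R^0$ with $\varepsilon(u)=\pm1$. By (F1), multiplication by $u$ is an automorphism of $C$, so $u$ is a unit. Thus the cone $Z$ of the given morphism satisfies $C\otimes Z=0$. Then $\eta$ is invertible on $Z$, and $Z=Z[\eta^{-1}]=0$.
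\end{proof}

\begin{lemma}\label{lem:bockstein}
For $C$-free $M$, the operator $d$ induces a differential on $\Lambda(M)/2$, which is zero if $M$ has Tate fibres. An $\eta$-equivalence of $C$-free objects induces an isomorphism on the homology of this differential.
\end{lemma}

\begin{proof}
Pull back to a geometric point. Let $J$ be the image of the morphism of homotopy modules $\KMW_*\to\KMW_*[\eta^{-1}]$. It is an $\MSL$-algebra by (F3). All units of the field are squares, so $\pi_{*,*}J=\mathbb F_2[\eta]$ and $\pi_{*,*}(J\otimes C)=\mathbb F_2$. Hence $\pi_{*,*}(J\otimes C\otimes M)=\Lambda(M)/2$. This identification provides the differential.

The $\mathbb F_2[\eta]$-module $P=\pi_{*,*}(J\otimes M)$ is finitely generated by condition (2), so it is a sum of cyclic graded modules. The exact sequence
\[
0\to P/\eta P\xrightarrow{\rho}\Lambda(M)/2\xrightarrow{\partial}\ker(\eta|_P)\to0
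\]
shows that $P/\eta P$ and $\ker(\eta|_P)$ lie in bidegrees $(2i,i)$. Since $\eta$ has bidegree $(1,1)$, each summand is $\mathbb F_2[\eta]$ or $\mathbb F_2$, generated in such a bidegree. Consequently
\[
\ker d/\op{im}d=P/(\eta P+\ker(\eta|_P))\cong\bigoplus\nolimits_iP[\eta^{-1}]_{2i,i},
\]
naturally in $M$. If $M$ has Tate fibres, then $P$ is free and $d=0$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $T$ and $M$ be $C$-free, assume that $T$ has Tate fibres, and let $f\colon T\to M$ be an $\eta$-equivalence. Then there is an equivalence $T\oplus N\to M$ with $N$ negligible, whose restriction to $T$ differs from $f$ by a morphism factoring through a negligible object. If instead there is an $\eta$-equivalence $M\to T$, then again $M\simeq T\oplus N$ with $N$ negligible.
\end{proposition}

\begin{proof}
The second claim follows from the first by duality. For the first, let $(t_\beta)$ be a homogeneous basis of $\Lambda(T)$. By Lemma~\ref{lem:bockstein}, the $f(t_\beta)$ represent a basis of the homology of $\Lambda(M)/2$. So $\Lambda(M)/2$ has a homogeneous basis of the form $f(t_\beta),\xi_\alpha,d\xi_\alpha$. Since $\op{GL}_r(\Z)\to\op{GL}_r(\mathbb F_2)$ is surjective, it lifts to a homogeneous basis $t'_\beta,\xi'_\alpha,\xi''_\alpha$ of $\Lambda(M)$.

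Lift $\xi'_\alpha$ to $y_\alpha\in H(M)$. The image of $dy_\alpha$ in $\Lambda(M)$ is congruent to $\xi''_\alpha$ modulo $2$. Replacing $y_\alpha$ by $y_\alpha+\gamma y$ leaves its image unchanged and, by \eqref{eq:two}, changes the image of $dy_\alpha$ by $2y$. So we can arrange that $dy_\alpha$ maps to $\xi''_\alpha$. The $y_\alpha$ define a morphism $N\to M$ with $N$ negligible.

Next, choose $u\in H^0(T^\vee\otimes M)$ inducing $t_\beta\mapsto(t'_\beta-f(t_\beta))/2$ on lattices. Then $\partial(\gamma u)$ is a morphism $T\to M$ which factors through the negligible object $C\otimes M(-1)$. On $H$ it induces $d(\gamma u)$, and hence on lattices it induces $2u$. So $f+\partial(\gamma u)$ sends $t_\beta$ to $t_\beta'$. The resulting morphism $T\oplus N\to M$ is bijective on $\Lambda$. It is an $\eta$-equivalence, since negligible objects vanish after inverting $\eta$. Now apply Lemma~\ref{lem:detect}.
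\end{proof}

\section{Decomposition of flag bundles: proofs}\label{sec:flag}

By noetherian approximation, a vector bundle, with a nowhere vanishing section if one is given, descends to a scheme of finite type over $\Z$. All statements in this section are stable under base change. So we assume that $X$ is connected and of finite type over $\Z$.

\subsection{Projective spaces}
The first lemma is well known, cf.~\cite{ana15,haution}.

\begin{lemma}\label{lem:vanish}
\begin{enumerate}
\item If $n$ is odd, the unit $\one\to h(\PP(\sE))$ is an $\eta$-equivalence.
\item If $k$ and $n-k$ are odd, then $h(\Gr(k,\sE),\det\sS)[\eta^{-1}]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\sE$ is trivial. The Thom space of $\sO(1)$ on $\PP^1$ is $\PP^2$, so $h(\PP^1,\sO(1))\simeq C^\vee$. There are localization triangles
\begin{gather*}
h(\PP^{n-3},\sO(1))(-2)\to h(\PP^{n-1},\sO(1))\to h(\PP^1,\sO(1)),\\
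h(\PP^{n-2},\sO(1))(-1)\to h(\PP^{n-1})\to\one.
\end{gather*}
The first proves (2) for $k=1$ by induction, and the second then proves (1). For general $k$, part (1) allows us to replace $\Gr(k,\sE)$ by the bundle of hyperplanes in $\sS$. This is a projective bundle over $\Gr(k-1,\sE)$, attached to a vector bundle of even rank $n-k+1$. On it, $\det\sS$ is $\sO(-1)$ up to a line bundle from the base. So the case $k=1$ applies.
\end{proof}

\subsection{Inductive computation after inverting \texorpdfstring{$\eta$}{eta}}
Let $\sL_z$ be a line bundle on $X$. A class $z\in\MSL^{2i,i}(Y,\sL\otimes\sL_z)$ defines a morphism $\one\{\sL_z\}(-i)\to h(Y,\sL)$. A finite family of such classes is an \emph{$\eta$-basis} for $(Y,\sL)$ if the sum of these morphisms is an $\eta$-equivalence.

Let $Y=\Gr(k,\sE)$, $l=n-k$, $a=\lfloor k/2\rfloor$ and $b=\lfloor l/2\rfloor$. Let $\cM(a,b)$ be the set of monomials in $p_2,p_4,\dots,p_{2a}$ with at most $b$ factors. Its generating function is $\binom{a+b}{a}_{t^4}$. If $\sE$ has a nowhere vanishing section, let $j\colon\Gr(k-1,\sE/\sO)\to Y$ be the inclusion, and put $\op{R}=j_*e(\sS/\sO)$.

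\begin{proposition}\label{prop:bases}
The following are $\eta$-bases, for any identification of the twists. The entry containing $\op{R}$ assumes a nowhere vanishing section of $\sE$.
\[
\begin{array}{cc|c|c}
k&l&\sL=\sO&\sL=\det\sS\\\hline
\text{even}&\text{even}&\cM(a,b)&e\,\cM(a,b-1)\cup e^\perp\cM(a-1,b)\\
\text{even}&\text{odd}&\cM(a,b)&e\,\cM(a,b)\\
\text{odd}&\text{even}&\cM(a,b)&e^\perp\cM(a,b)\\
\text{odd}&\text{odd}&\cM(a,b)\cup\op{R}\cM(a,b)&\emptyset
\end{array}
\]
Here $\sL_z=\det\sE$ for the multiples of $e^\perp$ and $\op{R}$, and $\sL_z=\sO$ otherwise.
\end{proposition}

\begin{proof}
We use the familiar induction on $k+l$, cf.~\cite{balmercalmes,haution}. We may assume that $\sE$ is trivial. Write $h^\epsilon(k,l)=h(\Gr(k,k+l),(\det\sS)^\epsilon)$ for $\epsilon\in\Z/2\Z$; this is $\one$ if $kl=0$. The locus where $\sS$ lies in a fixed hyperplane is the zero locus of a transversal section of $\sS^\vee$. The locus where $\sS$ contains a fixed line is that of a transversal section of $\sQ$. Their complements are vector bundles over smaller Grassmannians, so we get triangles
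\begin{align}
h^{\epsilon+1}(k,l-1)(-k)&\xrightarrow{i_*}h^\epsilon(k,l)\to h^\epsilon(k-1,l),&i_*i^*&\doteq e,\label{eq:T1}\\
h^{\epsilon+1}(k-1,l)(-l)&\xrightarrow{j_*}h^\epsilon(k,l)\to h^\epsilon(k,l-1),&j_*j^*&\doteq e^\perp.\label{eq:T2}
\end{align}
All restrictions preserve the $p_{2i}$, and the restriction to $\Gr(k-1,n-1)$ preserves $e^\perp$. The image of an $\eta$-basis of the first term, together with lifts of an $\eta$-basis of the third, is an $\eta$-basis of the middle term. Each of these two families may be rescaled by a unit, so the identification of twists is irrelevant.

The empty entry is Lemma~\ref{lem:vanish}(2). For $(k,l)=(2a,2b+1)$, it shows that restriction $h^0(k,l)\to h^0(2a,2b)$ in \eqref{eq:T2} and $i_*\colon h^0(2a,2b)(-k)\to h^1(k,l)$ in \eqref{eq:T1} are $\eta$-equivalences. This gives the second row. Exchanging the two triangles gives the third row.

For $(k,l)=(2a,2b)$ use \eqref{eq:T1}. If $\epsilon=1$, the outer terms have $\eta$-bases $\cM(a,b-1)$ and $e^\perp\cM(a-1,b)$, which gives the claim. If $\epsilon=0$, they have $\eta$-bases $e\,\cM(a,b-1)$ and $\cM(a-1,b)$. The claim follows from $e^2\doteq p_{2a}$ and $\cM(a,b)=p_{2a}\cM(a,b-1)\sqcup\cM(a-1,b)$. Finally, the entry containing $\op{R}$ follows from \eqref{eq:T2} with $\epsilon=0$ and the second and third rows.
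\end{proof}

\subsection{The cones of characteristic classes}
Write $M\sim M'$ if $M$ and $M'$ become equivalent after adding negligible summands. This relation is preserved by tensor product with $C$-free objects. By the projection formula, it is also preserved by pushforward along flag bundles.

Let $\kappa$ be a Pontryagin or Euler class of bidegree $(2i,i)$, $i>0$. The connecting map $\eta\kappa$ of the triangle $\one\to K(\kappa)\to\one\{\sL\}(1-i)$ vanishes after tensoring with $C$, and on geometric fibres. So $K(\kappa)$ is $C$-free and has Tate fibres.

\begin{lemma}\label{lem:euler}
If $n$ is even, then $h(\PP(\sE))\sim K(e(\sE))$.
\end{lemma}

\begin{proof}
The scheme $\sE\setminus0$ is the complement of the zero section of $\sO(-1)$ on $\PP(\sE)$. By localization and Lemma~\ref{lem:vanish}(2), $h(\PP(\sE))\to h(\sE\setminus0)$ is an $\eta$-equivalence. Put $U=\Sigma^{-\sE}\one$. The cone of $\one\to h(\sE\setminus0)$ is $U[1]$, with connecting map $e(\sE)[1]$. Let $Z$ be the cone of $\one\to h(\PP(\sE))$, with connecting map $\delta\colon Z\to\one[1]$. We obtain an $\eta$-equivalence $s\colon Z\to U[1]$ with $\delta=e(\sE)[1]\circ s$.

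The object $Z$ is $C$-free on the positive powers $x,\dots,x^{n-1}$ of $x=c_1(\sO(1))$. These classes vanish on $\sE\setminus0$. Hence $C\otimes s=0$, so $s$ factors as
\[
Z\xrightarrow{s'}\Sigma^{1,1}U[1]\xrightarrow{\eta}U[1].
\]
Then $s'$ is an $\eta$-equivalence and $\delta=(\eta e(\sE))[1]\circ s'$. Passing to fibres over $\one[1]$ gives an $\eta$-equivalence $h(\PP(\sE))\to K(e(\sE))$. Now apply Proposition~\ref{prop:split}.
\end{proof}

\begin{lemma}\label{lem:pont}
If $n=2j+1\geq3$ and $Y$ is the flag bundle of type $(1,1,n-2)$, then $h(Y)\sim K(p_{2j}(\sE))$.
\end{lemma}

\begin{proof}
Let $f\colon\PP(\sE)\to X$ be the projection. Then $Y=\PP(\sQ)$ with $\sQ$ of rank $2j$. By Lemma~\ref{lem:euler}, $h(Y)\sim f_*K(e(\sQ))$, which is the cone of
\[
\eta\,f_*(e(\sQ))\colon\Sigma^{1,1}f_*\Sigma^{-\sQ}\one\to f_*\one.
\]
Propositions~\ref{prop:split} and \ref{prop:bases} give $f_*\Sigma^{-\sQ}\one\simeq\one(-4j)\oplus N'$ and $f_*\one\simeq\one\oplus N$ with $N,N'$ negligible. Up to morphisms killed by $\eta$, the first summands are included by a class $z\doteq e(\sQ)$ and by $1$. We choose $z$ so that $e(\sQ)z=p_{2j}(\sQ)$.

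The displayed morphism vanishes on $\Sigma^{1,1}N'$. On the other summand it is the class $\eta\,p_{2j}(\sQ)$, which equals $\eta\,f^*p_{2j}(\sE)$ by the Whitney formula and Lemma~\ref{lem:p1}. So the morphism is the direct sum of $\eta\,p_{2j}(\sE)$ and zero. Its cone is $K(p_{2j}(\sE))\oplus N\oplus N'(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flag}}
It suffices to show $h(Y,\sL_I)\sim K_I$. Indeed, this gives an $\eta$-equivalence $K_I\to h(Y,\sL_I)$, to which Proposition~\ref{prop:split} applies. Comparing the graded ranks of the lattices then gives $\nu$.

We may reorder the $n_i$. This is because the scheme of direct sum decompositions of $\sE$ with these ranks is an iterated affine bundle over the flag bundle, for each order.

(1) If $I=\emptyset$, write $Y$ as a tower of Grassmann bundles. The first row of Proposition~\ref{prop:bases}, with Proposition~\ref{prop:split}, gives $h(Y)\sim g\cdot\one$. This also covers $I^c=\emptyset$. Otherwise, we may regard $Y$ as the product over $\Gr(n_I,\sE)$ of flag bundles of $\sS$ and $\sQ$, with $\sL_I=\det\sS$. Put $a=n_I/2$. The untwisted case and the first row give
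\[
h(Y,\sL_I)\sim\frac{g}{\binom{q}{a}_{t^4}}\cdot\Bigl(t^{n_I}\tbinom{q-1}{a}_{t^4}\cdot\one\ \oplus\ t^{n-n_I}\tbinom{q-1}{a-1}_{t^4}\cdot\one\{\det\sE\}\Bigr)=K_I.
\]

(2) Let $Y'$ be the product over $Y$ of the $\PP(\sD_i)$, for all $i\in O$ but one. By Lemma~\ref{lem:vanish}(1) and Proposition~\ref{prop:split}, $h(Y,\sL_I)\sim h(Y',\sL_I)$. Let $V$ be the flag bundle of type $(1,\dots,1,2q+1)$, with $|O|-1$ initial ones. After reordering, $Y'$ is a tower of Grassmann bundles over $V$, each parametrizing subbundles of even rank in a bundle of odd rank. The second row of Proposition~\ref{prop:bases} gives $h(Y',\sL_I)\sim t^{n_I}g\cdot h(V)$.

If $n$ is odd, $V$ is a tower of flag bundles of type $(1,1,2j-1)$, for $q<j<n/2$. If $n$ is even, it is such a tower over $\PP(\sE)$. Each stage is formed from a rank $2j+1$ quotient $\sE_j$ of $\sE$ whose kernel is filtered by line bundles. So $\eta\,p_{2j}(\sE_j)=\eta\,p_{2j}(\sE)$ by Lemma~\ref{lem:p1}, and $K(p_{2j}(\sE_j))$ is the pullback of $K(p_{2j}(\sE))$. Lemmas~\ref{lem:euler} and \ref{lem:pont} and the projection formula give $h(V)\sim\bigotimes_\kappa K(\kappa)$.

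(3) This follows from (2), since $\sL_I\otimes\sL_{I^c}\cong\det\sE$.

(4) Choose $i\in O\cap I$ and $i'\in O\setminus I$, and arrange $i'=i+1$. Merging these two subquotients makes $Y$ a Grassmann bundle to which Lemma~\ref{lem:vanish}(2) applies. So $h(Y,\sL_I)[\eta^{-1}]=0$, and we apply Proposition~\ref{prop:split} with $T=0$.\qed

\section{Cohomology rings of Grassmann bundles: proofs}\label{sec:ring}

Now $X$ is arbitrary, $A$ is a commutative $\MSL$-algebra over $X$, and $Y=\Gr(k,\sE)$. The map $\partial\colon B\to A(1)$ is $A$-linear, so
\begin{equation}\label{eq:projection}
\alpha\cdot\partial y=\partial(\rho(\alpha)y).
\end{equation}
No signs occur, because $\langle-1\rangle=1+\eta[-1]$ acts trivially on $B$ and on $\op{im}\partial=\ker\eta$.

\subsection{Normal forms}

\begin{proposition}\label{prop:normal}
Let $\cZ$ be one of the $\eta$-bases of Proposition~\ref{prop:bases}. The map
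\[
\bigoplus_{z\in\cZ}A^{*,*}(X,\sL_z)\ \oplus\ B^{*,*}(Y,\sL)\to A^{*,*}(Y,\sL),\qquad((\alpha_z),y)\mapsto\sum_z\alpha_zz+\partial y,
\]
is surjective. The sum is killed by $\eta$ if and only if every $\alpha_z$ is. The kernel of the map is generated, as a group, by the relations
\begin{equation}\label{eq:relations}
(\partial u)\,z=\partial(u\,\rho(z)),\qquad\partial(dy)=0,
\end{equation}
for $u\in B^{*,*}(X,\sL_z)$ and $y\in B^{*,*}(Y,\sL)$. The same holds after a further twist by a line bundle on $X$.
\end{proposition}

\begin{proof}
Let $f\colon T\to h(Y,\sL)$ be the morphism defined by $\cZ$. Proposition~\ref{prop:split} and base change give an equivalence $T\oplus N\to h(Y,\sL)$ whose first component $f'$ satisfies $\eta f'=\eta f$. Tensor it with $A$. Since $\eta$ kills $N$, every class is $\sum\alpha_zz$ plus a class killed by $\eta$, and the latter lies in $\op{im}\partial$. Since $f'$ is split injective, $\eta\sum\alpha_zz=0$ forces $\eta\alpha_z=0$ for all $z$.

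The relations \eqref{eq:relations} hold by \eqref{eq:projection} and \eqref{eq:baer}. Conversely, suppose $\sum\alpha_zz+\partial y=0$. Then $\alpha_z=\partial u_z$, so modulo the first relation we may assume that all $\alpha_z$ are zero. Now $\partial y=0$, so $y$ lies in the image of $\rho$. By surjectivity,
\[
y=\sum\nolimits_z\rho(\alpha'_z)\rho(z)+dy'.
\]
As $\partial\rho(\alpha'_z)=0$, the relations \eqref{eq:relations} kill every term. For the last claim, tensor with a twist of $A$ instead.
\end{proof}

\begin{corollary}\label{cor:odd}
For every rank $r$ there are $w_j\in C^{*,*}(\Z)[[c_1,\dots,c_r]]$ such that $p_{2j+1}(\sV)=\partial w_j(\sV)$ for all vector bundles $\sV$ of rank $r$.
\end{corollary}

\begin{proof}
Since $1\in\cM(1,b)$, Proposition~\ref{prop:normal} shows that a class is killed by $\eta$ as soon as its pullback to $\Gr(2,\sV)$ is. To prove $\eta\,p_{2j+1}(\sV)=0$, we may therefore assume that $\sV$ is filtered by bundles of rank at most two. Then the Whitney formula and Lemma~\ref{lem:p1} apply.

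By Proposition~\ref{prop:normal}, the restriction maps between the groups $\MSL^{*,*}(\Gr(r,N)_\Z)$, for $N$ odd, are surjective. So $\MSL^{*,*}(\BGL_r)$ is their limit, and $\eta\,p_{2j+1}=0$ holds there. Now use \eqref{eq:baer}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ring}}
(1) This follows from Proposition~\ref{prop:ringC} and the splitting principle for $B$. The series $\psi$ and $\varphi$ are the classes $dx$ and $\rho(p_1(\sO(1)))$ in $C^{*,*}(\PP^\infty_\Z)=C^{*,*}(\Z)[[x]]$.

(2) Let $P$ be the algebra defined by the generators and relations. By \eqref{eq:projection}, Corollary~\ref{cor:odd} and the Whitney formula, there is a homomorphism $P\to A^{*,*}(Y)$. By (a) and (b), the symbols $\partial(y)$ are the homogeneous elements of an ideal of $P$. By (c) and (d), the quotient is generated over $A^{*,*}(X)$ by the even Pontryagin classes, which satisfy
\[
\sum\nolimits_ip_{2i}\,p^\perp_{2j-2i}=p_{2j}(\sE),\qquad1\leq j\leq a+b.
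\]
With the right-hand sides replaced by zero, these equations define the Chow ring of $\Gr(a,a+b)$ over $\Z$, and $\cM(a,b)$ is its standard monomial basis. By induction on the degree of a monomial, $\cM(a,b)$ spans the quotient over $A^{*,*}(X)$.

Thus every homogeneous element of $P$ has the form $\sum\alpha_zz+\partial(y)$. The first relation in \eqref{eq:relations} holds in $P$ by (a) and (b). So does the second, since $\partial(dy)=\partial(y)\,\partial(1)=0$. By Proposition~\ref{prop:normal}, $P\to A^{*,*}(Y)$ is bijective.

(3) This is Proposition~\ref{prop:normal}.

(4) We have $Y'=\Gr(k-1,\sE/\sO(-1))$ over $\PP(\sE)$, and $k-1$ is even. We claim that the unit $\one\to h(Y'/Y)$ is split injective with negligible cone. We may check this for $X$ connected and of finite type over $\Z$. The cone $N$ is $C$-free, and it is negligible by Lemma~\ref{lem:vanish}(1) and Proposition~\ref{prop:split}. Morphisms out of $C^\vee(-i)$ are elements of $H^i$, and $H(h(Y'/Y))\to H(N)$ is surjective. So the identity of $N$ lifts, which proves the claim.

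Consequently, $A^{*,*}(Y)$ and $B^{*,*}(Y)$ split off $A^{*,*}(Y')$ and $B^{*,*}(Y')$ compatibly with $\rho$. On the complement, $\eta$ is zero and so $\rho$ is injective. This gives the fibre product.\qed

\begin{remark}
Twisted products are computed in the same way. Products with a class $\partial y$ are given by \eqref{eq:projection}. The remaining ones reduce to $e\cdot e^\perp=e(\sE)$ and $e(\sV\oplus\sV^\vee)=p_{\op{rk}\sV}(\sV)$. If $k(n-k)$ is odd and $\sE$ has a nowhere vanishing section, we also have $j^*\op{R}=e(\sE/\sO)$, and hence $\op{R}^2=\op{R}\cdot e(\sE/\sO)$. For trivial $\sE$, this is the relation $\op{R}^2=0$ of \cite{wendt}. Since the base is arbitrary, iterating part (2) of the theorem presents the ring of any flag bundle with at most one subquotient of odd rank.
\end{remark}

\subsection{Optimality of the parity condition}
Let $A=\KMW_*[\eta^{-1}]\otimes\mathbb Q$ over $\mathbb R$. Then $B=0$. For smooth $X$, the real cycle class map identifies $A^{r,s}(X)$ with $\op{H}^{r-s}(X(\mathbb R),\mathbb Q)$, compatibly with products and Euler classes \cite{jacobson,4real}. We abbreviate this ring to $\op{H}^*(X)$. The next example uses the classical fact that Massey products in the base contribute to cup products in a sphere bundle.

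\begin{proposition}\label{prop:counter}
Let $n\geq2$ be even. There are smooth real varieties $X_0,X_1$ with stably trivial bundles $\sE_0,\sE_1$ of rank $n$, and a ring isomorphism $\op{H}^*(X_0)\cong\op{H}^*(X_1)$ taking $e(\sE_0)$ to $e(\sE_1)$, such that the graded rings $\op{H}^*(\Gr(k,\sE_0))$ and $\op{H}^*(\Gr(k,\sE_1))$ are not isomorphic for any odd $k<n$.
\end{proposition}

\begin{proof}
Let $X_0'=(\mathbb A^{n+1}\setminus\{0,v\})\times\mathbb A^{2n-1}$ for a real point $v\neq0$, and let $X_0$ be the complement of two real points in $X_0'$. Let $\sE_0=\sO^{n+1}/\sO$, using the tautological section. Next, let $Q$ be the quadric $\sum_{i=0}^nx_i^2=1$ and $M$ the unit tangent bundle of $Q\times Q$. Let $X_1$ be the complement of a real point in $M$, and $\sE_1$ the pullback of the tangent bundle of the first factor.

The closed manifold $M(\mathbb R)$ has the rational model $\mathbb Q[x,y]/(x^2,y^2)\otimes\bigwedge[z]$, with $x,y$ of degree $n$ and differential $Dz=xy$. Its cohomology has the basis $1,x,y,xz,yz,xyz$, and removing a point kills the last class. So the reduced cohomology of $X_1$ has dimension two in degrees $n$ and $3n-1$, and vanishes otherwise. The same is true for $X_0$. Products of reduced classes vanish for degree reasons, and both Euler classes are nonzero. This gives the ring isomorphism.

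Since $p(\sE_i)=1$, parts (2) and (4) of Theorem~\ref{thm:ring} show that $\op{H}^*(\Gr(k,\sE_i))$ is the tensor product of $\op{H}^*(\PP(\sE_i))$ with a nonzero ring concentrated in even degrees. As $n$ is even, $\op{H}^*(\PP(\sE_i))$ is the rational cohomology of the real sphere bundle $S_i$ of $\sE_i$. It suffices to show that two classes of odd degree can have nonzero product on $S_1$, but not on $S_0$.

By the Gysin sequence, the odd classes on $S_0$ have degrees $2n-1$ and $3n-1$, and the cohomology vanishes above degree $4n-2$. The classes of degree $2n-1$ extend to the sphere bundle over $X_0'(\mathbb R)\simeq S^n\vee S^n$, which has no cohomology in degree $4n-2$. So all products of odd classes vanish.

A model for the sphere bundle over $M(\mathbb R)$ is obtained by adjoining an exterior generator $t$ with $Dt=x$. The cocycles $xt$ and $yt-z$ have degree $2n-1$ and product $xzt$. Its integral along the fibre is $\pm xz$, which is nonzero on $X_1$.
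\end{proof}

\section{Chow--Witt rings: proofs and examples}\label{sec:chw}

Let $F$ be a field, and let $A$ be the pullback of $\KMW_*$ from its prime field. It is a commutative $\MSL$-algebra by (F3). For smooth $X$ we have $A^{r,s}(X,\sL)=\op{H}^{r-s}(X,\KMW_s(\sL))$, by \cite[Chapter 5]{morel} and continuity. The formula for $B^q(X)$ in the introduction follows from $h(\PP^1,\sO(1))\simeq C(-1)$.

\subsection{Proof of Theorem~\ref{thm:chw}}
(1) The maps $\rho$ and $\partial$ preserve the part in bidegrees $(2q,q)$, which contains all characteristic classes. So the proofs of Proposition~\ref{prop:normal} and Theorem~\ref{thm:ring} apply to these subrings.

By \eqref{eq:baer}, $B^0(F)=\op{GW}(F)/\op{I}(F)=\Z$, and $B^{-1}(F)=\ker(\op{GW}(F)\to\op{W}(F))$ is freely generated by the hyperbolic form. The other $B^q(F)$ vanish. Since $d$ is the rank and $d\gamma=2$, we get $B^\bullet(F)=\Z[\gamma]/(\gamma^2)$.

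On $\PP^2$, both $dx$ and $x^2$ are generators coming from the top cell. We fix the sign of $\partial$ so that they agree. Also $\rho(p_1(\sO(1)))=c_2(\sO(1)\oplus\sO(-1))=-x^2$ there. So both $\psi$ and $-\varphi$ have the form $x^2+m\gamma x^3$ with $m\in\Z$. They are killed by $d$, and \eqref{eq:leibniz} gives $d(x^2+m\gamma x^3)\equiv(2+2m)x^3$ modulo $\gamma$. Hence $m=-1$.

For the stated $w_j$, the identities $d\psi(x_l)=0$ and $d\gamma=2$ give
\[
dw_j=\sum_{|J|=2j+1}\bigl(2j-(2j+1)\bigr)\prod_{l\in J}\psi(x_l)=\rho(p_{2j+1}).
\]
So $\partial w_j-p_{2j+1}$ is killed by both $\rho$ and $\eta$. It suffices to show that it vanishes on $\Gr(r,N)$ over $F$, for large odd $N$. By Theorem~\ref{thm:flag}, the Chow--Witt groups of this variety split into copies of $\op{GW}(F)$ and a negligible part. The map $\rho$ is injective on the negligible part, and also on $\ker\eta\subset\op{GW}(F)$. So the class is zero.

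(2) Let $\theta$ be the generator of twisted $B$-cohomology given by the Thom isomorphism for $\sS$, so that $\rho(e)=c_n\theta$. For $n=1$, the equation $d(x\theta)=0$ and \eqref{eq:leibniz} give $d\theta=-x\theta$. In general $\theta$ is the product of these classes over the Chern roots, and \eqref{eq:leibniz} gives $d\theta=-(c_1+\gamma c_2)\theta$. Under the usual trivialization of the square of the twist, $\theta^2\in B^0(\BGL_n)$ has the form $1+m\gamma c_1$. Applying $d$ modulo $\gamma$ gives $-2c_1=2mc_1$. Thus $B_n$ is the total $B$-cohomology ring of $X\times\BGL_n$.

In any bounded range of degrees we may replace $\BGL_n$ by $\Gr(n,N)$, with $N$ large and odd. In that range, the two $\eta$-bases of Proposition~\ref{prop:bases} together consist of all monomials in the $p_{2i}$ with $0<2i<n$ and, if $n$ is even, in $e$. Here we use that $e^2$ and $p_n$ differ by a unit of $\op{GW}(F)$. In the algebra defined by (a) and (b), every homogeneous element is a combination of these monomials plus a symbol $\partial(y)$, and the relations \eqref{eq:relations} hold. Proposition~\ref{prop:normal} finishes the proof.\qed

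\subsection{Examples}

\begin{example}
Let $\op{char}F\neq2$ and $A=\mathbf I^*$. Then $B^\bullet=\op{Ch}^\bullet$, $\gamma=0$, $\partial$ is the Bockstein map $\beta$, and $d=\op{Sq}^2$, cf.~\cite[Section 2]{wendt}. For every smooth $X$ and $k(n-k)$ even, Theorem~\ref{thm:ring} presents $\op{H}^\bullet(\Gr(k,\sE),\mathbf I^\bullet)$ over $\op{H}^\bullet(X,\mathbf I^\bullet)$ by Pontryagin and Bockstein classes. The latter multiply by the rule $\beta(y)\beta(y')=\beta(\op{Sq}^2(y)\,y')$.
\end{example}

\begin{example}
Let $\sE$ be any bundle of rank $6$ on a smooth scheme $X$, and let $k=3$. For the trivial twist, Theorem~\ref{thm:flag} gives $K_\emptyset=(1+t^4)\cdot K(e(\sE))$ and $\nu=t+t^2+2t^3+2t^5+t^6+t^7$. Hence
\[
\CHW^q(\Gr(3,\sE))\cong G^q\oplus G^{q-4}\oplus\bigoplus\nolimits_iB^{q-i-1}(X)^{\oplus\nu_i},
\]
where $G^q$ is the cohomology of $K(e(\sE))$ and sits in an exact sequence
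\begin{multline*}
\op{H}^{q-6}(X,\KMW_{q-5}(\det\sE))\xrightarrow{\eta e(\sE)}\CHW^q(X)\to G^q\to\\
\to\CHW^{q-5}(X,\det\sE)\xrightarrow{\eta e(\sE)}\op{H}^{q+1}(X,\KMW_q).
\end{multline*}
If $e(\sE)=0$, this reduces to the decomposition in \cite{yang}. That decomposition therefore already holds when $\eta\,e(\sE)=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ana15} A.~Ananyevskiy. The special linear version of the projective bundle theorem. Compos. Math. 151 (2015).

\bibitem{ana20} A.~Ananyevskiy. SL-oriented cohomology theories. arXiv:1901.01597.

\bibitem{norms} T.~Bachmann and M.~Hoyois. Norms in motivic homotopy theory. Ast\'erisque 425 (2021).

\bibitem{balmercalmes} P.~Balmer and B.~Calm\`es. Witt groups of Grassmann varieties. J. Algebraic Geom. 21 (2012).

\bibitem{chernykhpanov} G.~Chernykh and T.~Panov. $SU$-linear operations in complex cobordism and the $c_1$-spherical bordism theory. Izv. Math. 87 (2023).

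\bibitem{cd} D.-C.~Cisinski and F.~D\'eglise. Triangulated categories of mixed motives. Springer, 2019.

\bibitem{connerfloyd} P.~E.~Conner and E.~E.~Floyd. Torsion in $SU$-bordism. Mem. Amer. Math. Soc. 60 (1966).

\bibitem{deglise} F.~D\'eglise. Orientation theory in arithmetic geometry. In: K-theory, Proceedings of the International Colloquium, Mumbai 2016.

\bibitem{deglisefasel} F.~D\'eglise and J.~Fasel. The Borel character. J. Inst. Math. Jussieu 22 (2023).

\bibitem{fasel} J.~Fasel. The projective bundle theorem for $\mathbf I^j$-cohomology. J. K-Theory 11 (2013).

\bibitem{haution} O.~Haution. Motivic Pontryagin classes and hyperbolic orientations. arXiv:2203.06017.

\bibitem{4real} J.~Hornbostel, M.~Wendt, H.~Xie and M.~Zibrowius. The real cycle class map. Ann. K-Theory 6 (2021).

\bibitem{hoyois} M.~Hoyois. From algebraic cobordism to motivic cohomology. J. Reine Angew. Math. 702 (2015).

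\bibitem{hjny} M.~Hoyois, J.~Jelisiejew, D.~Nardin and M.~Yakerson. Hermitian K-theory via oriented Gorenstein algebras. J. Reine Angew. Math. 793 (2022).

\bibitem{huangxie} T.~Huang and H.~Xie. The connecting homomorphism for Hermitian $K$-theory. arXiv:2311.02318.

\bibitem{hmw} T.~Hudson, \'A.~K.~Matszangosz and M.~Wendt. Chow--Witt rings and topology of flag varieties. arXiv:2302.11003.

\bibitem{jacobson} J.~Jacobson. Real cohomology and the powers of the fundamental ideal in the Witt ring. Ann. K-Theory 2 (2017).

\bibitem{ksw} M.~Karoubi, M.~Schlichting and C.~Weibel. Grothendieck--Witt groups of some singular schemes. Proc. Lond. Math. Soc. 122 (2021).

\bibitem{morel} F.~Morel. $\mathbb A^1$-algebraic topology over a field. Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{nandy} A.~Nandy. An interpolation between special linear and general algebraic cobordism MSL and MGL. arXiv:2310.15721.

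\bibitem{nrz} A.~Nandy, O.~R\"ondigs and E.~Zolotarev. Slices of the special linear algebraic cobordism spectrum. arXiv:2606.05020.

\bibitem{paninwalter} I.~Panin and C.~Walter. Quaternionic Grassmannians and Borel classes in algebraic geometry. St. Petersburg Math. J. 33 (2022).

\bibitem{stong} R.~E.~Stong. Notes on cobordism theory. Princeton University Press, 1968.

\bibitem{wendt} M.~Wendt. Chow--Witt rings of Grassmannians. arXiv:1805.06142.

\bibitem{yang} N.~Yang. Split Milnor--Witt motives and its applications to fiber bundles. arXiv:2011.00833.

\bibitem{zolotarev} E.~Zolotarev. The geometric diagonal of the special linear algebraic cobordism. arXiv:2409.16962.

\end{thebibliography}

\end{document}
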